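\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Metastable distributions of non-homogeneous Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite Markov chains whose transition rates depend both on time and on a small parameter. We bound the distance travelled by the distribution of the chain in terms of the variation of a scale-free part of the generator, with a constant that depends only on the number of states. This allows us to show that metastable distributions exist, and to calculate them, whenever the rates and the time scale are given by non-oscillating formulas. No genericity, reversibility or slow variation is assumed. For a single chain with such rates, the distribution converges as $t\to\infty$, and the initial state is forgotten if and only if the spectral gap is not integrable.
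\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J27, 60J28, 60F10, 34E15, 03C64.}

\section{Introduction.} \label{intro}

Let $X^\eps_t$ be a continuous-time Markov chain on $S=\{1,...,N\}$, $N\geq 2$, whose transition rates $q_{ij}(\eps,t)$ depend on a small parameter and on time. Its transition matrices satisfy
\[
\partial_t P^\eps(s,t)=P^\eps(s,t)Q^\eps(t),\qquad P^\eps(s,s)=I,
\]
where $Q^\eps(t)$ is the generator. We ask whether $P^\eps(s(\eps),t(\eps))$ has a limit as $\eps\downarrow 0$, and how to find it. The rows of the limit are the metastable distributions.

When the rates do not depend on time, the problem is well understood. For exponentially small rates in general position, the answer is given by the hierarchy of cycles \cite{FW}. Freidlin and Koralov \cite{FK} replaced the cycles by a hierarchy of Markov chains and found the metastable distributions assuming only that ratios of products of the rates have limits. Related reductions, including the dynamics at the critical time scales, were obtained in \cite{LX} and \cite{BL}. The connection of the time scales with eigenvalues and optimal forests goes back to Wentzell \cite{W}; see also \cite{GC}.

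In several of the main applications of chains with rare transitions, however, the rates change with time. One is simulated annealing, where the rates are of order $\exp(-V_{ij}/\eps(t))$ and $\eps(t)\downarrow 0$. Hajek \cite{H} and Tsitsiklis \cite{T} found which states retain positive probability, Niemiro and Pokarowski \cite{NP} described the tail events, and Chiang and Chow \cite{CC} obtained exact asymptotics under slow cooling; see \cite{Ca} for a survey. These results use the exponential form of the rates, which fixes one hierarchy for all times. For more general non-oscillating rates, Anily and Federgruen \cite{AF} showed that the distribution converges if the chain is already known to forget its initial state.

Another application is stochastic resonance, where the exponents $V_{ij}$ themselves vary slowly. The motion was described by Freidlin \cite{F} for exponents in general position; two-state models are studied in detail in \cite{HIPP}. Finally, adiabatic theorems and two-time-scale expansions (\cite{AFGG}, \cite{YZ}) treat generators such as $\eps^{-1}A(t)+B(t)$, where the splitting into fast and slow motion is given in advance.

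In general there is no such splitting. The hierarchy rearranges itself as time goes on. Its time scales cross one another, and they cross the scale on which the rates vary. The chain lags behind its instantaneous equilibrium, and the effect of the lag may accumulate. In fact, the assumption of \cite{FK} does not imply convergence once the parameter is allowed to depend on time (see Section~\ref{gene}).

In this paper we treat the general case. We split a generator into scalar {\it speeds}, which are comparable to its eigenvalues, and a {\it shape}, which ranges over a bounded set and does not change when the generator is multiplied by a number. The basic estimate (Theorem~\ref{length}) is
\begin{equation}\label{basic}
\int_s^t\|\partial_\tau P(s,\tau)\|\,d\tau\leq C(N)\,\big(1+\text{variation of the shape on }[s,t]\big).
\end{equation}
Neither the size of the rates, nor a spectral gap, nor the length of the interval enters the right hand side. For example, if $q_{ij}=c_{ij}\exp(-V_{ij}/\eps(t))$, the right hand side is bounded by a function of $N$ alone, for all $c_{ij}$, $V_{ij}$, and all monotone schedules $\eps(t)$. The estimate and its proof lead to the following results.

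(a) Suppose that $q_{ij}(\eps,t)$, $s(\eps)$ and $t(\eps)$ are given by any formulas involving arithmetic operations, $\exp$, $\ln$, and analytic functions restricted to compact boxes. Then $P^\eps(s(\eps),t(\eps))$ converges. The limit is a finite product of explicit stochastic matrices and of transition matrices of reduced chains (Theorems~\ref{mainthe} and \ref{tame}). Ties, bifurcations and critical time scales are all allowed.

(b) For a single chain whose shape has finite variation on $[0,\infty)$, the distribution converges as $t\to\infty$. The rank of the limiting matrix is the number of eigenvalues of $Q(t)$ that are integrable in $t$ (Theorem~\ref{ergodic}). The support of the limit and the criterion for loss of memory are unaffected by bounded factors in the rates (Theorem~\ref{rough}). This extends the theorems of Hajek and Tsitsiklis to rates of no prescribed form.

(c) A relative error $\delta$ in the rates changes the distribution by at most a constant times $\delta$ times the right hand side of (\ref{basic}). The error may depend on time and on the past in an arbitrary way (Theorem~\ref{stab}).

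In Section~\ref{shape}, we define the speeds and the shape. The non-asymptotic estimates are proved in Section~\ref{bv}. In Section~\ref{meta}, we formulate and prove the theorem on metastable distributions, and in Section~\ref{reg} we verify its assumptions for the families in (a). Section~\ref{rou} deals with rates known up to bounded factors. Examples and limitations are discussed in Section~\ref{gene}.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $N$, and $f\asymp g$ means that $cf\leq g\leq Cf$. The norm of a matrix is the largest $\ell^1$ norm of its rows. Inequalities between vectors or matrices are entrywise.

\section{Speeds and shape of a Markov chain.} \label{shape}

\subsection{Forests.}

Let $Q$ be a non-zero generator on $S$. A {\it forest} is a set of arrows $i\to j$ with no cycles and with at most one arrow leaving each state. Following the arrows from $i$, we arrive at a state with no outgoing arrow, the {\it root} of $i$. The weight of a forest is the product of the $q_{ij}$ over its arrows.

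Let $\sigma_k$ be the total weight of the forests with $k$ arrows, and let $n\leq N-1$ be the largest $k$ with $\sigma_k>0$. For $0\leq k\leq n$, choose a forest with $k$ arrows with probability proportional to its weight, and let $\Pi_k(i,j)$ be the probability that $j$ is the root of $i$. Thus $\sigma_0=1$, $\Pi_0=I$, the matrices $\Pi_k$ are stochastic, and
\begin{equation}\label{diag}
\Pi_k(i,j)\leq\Pi_k(j,j),\qquad {\rm tr}\,\Pi_k=N-k.
\end{equation}
The matrix forest theorem (see \cite{CA}) states that
\begin{equation}\label{mft}
\det(zI-Q)=\sum_{k=0}^n\sigma_kz^{N-k},\qquad
{\rm adj}(zI-Q)=\sum_{k=0}^n\sigma_k\Pi_kz^{N-1-k}.
\end{equation}
Define the {\it speeds} and their ratios by
\[
\gamma_k=\sigma_k/\sigma_{k-1},~~1\leq k\leq n;\qquad \rho_k=\gamma_{k+1}/\gamma_k,~~1\leq k<n.
\]
The {\it shape} of $Q$ is the collection $(\Pi_1,...,\Pi_n,\rho_1,...,\rho_{n-1})$. We also set $\gamma_0=\infty$, $\gamma_{n+1}=0$, $\rho_0=\rho_n=0$, and $\Pi_{n+1}=\Pi_n$.

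Multiplying the second formula in (\ref{mft}) by $zI-Q$ and comparing with the first, we get
\begin{equation}\label{rec}
Q\Pi_k=\gamma_{k+1}(\Pi_{k+1}-I),\qquad 0\leq k\leq n.
\end{equation}
In particular, the $\Pi_k$ are polynomials in $Q$, and so they commute with $Q$ and with each other.

\subsection{Limits of shapes.}

For a vector $\gamma=(\gamma_1,...,\gamma_m)$ with positive entries, define the matrix $A(\gamma)$ by
\[
(A(\gamma)w)_k=\gamma_{k+1}w_{k+1}-\gamma_1w_1,\qquad 1\leq k\leq m,
\]
where the first term is absent for $k=m$. Successive substitution shows that its characteristic polynomial is
\begin{equation}\label{charp}
z^m+\gamma_1z^{m-1}+\gamma_1\gamma_2z^{m-2}+...+\gamma_1\cdots\gamma_m.
\end{equation}

Let $\rho\in[0,\infty)^{m-1}$. Cut the set $\{1,...,m\}$ into {\it blocks} by separating $k$ from $k+1$ whenever $\rho_k=0$. To a block $\{a+1,...,b\}$ we assign the vector $\bar\gamma=(1,\rho_{a+1},\rho_{a+1}\rho_{a+2},...)$ of length $b-a$. We say that $\rho$ is {\it stable} if, for each block, all the eigenvalues of $A(\bar\gamma)$ have negative real parts.

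Let $\mathcal{K}_n$ be the closure of the set of vectors $(\rho_1,...,\rho_{n-1})$ arising from generators on $S$ with a given $n$.

\begin{lemma}\label{sector}
Let $\lambda_1,...,\lambda_n$ be the non-zero eigenvalues of $Q$, with $|\lambda_1|\geq...\geq|\lambda_n|$. Then $\gamma_k\asymp|\lambda_k|\asymp|{\rm Re}\,\lambda_k|$ and $\rho_k\leq C$. The set $\mathcal{K}_n$ is compact and consists of stable vectors.
\end{lemma}
\proof By the theorem of Dmitriev and Dynkin \cite{DD}, the eigenvalues of a generator on $N$ states lie in the sector
\[
{\rm Re}\,z\leq 0,\qquad |{\rm Im}\,z|\leq\cot(\pi/N)\,|{\rm Re}\,z|.
\]
Thus, for a pair of complex conjugate eigenvalues, the coefficients of $(z-\lambda)(z-\bar\lambda)$ are comparable to those of $(z+|\lambda|)^2$. By (\ref{mft}), $\sigma_k\asymp|\lambda_1\cdots\lambda_k|$. This gives the first statement and the compactness.

Now take generators whose ratios converge to $\rho$, and let $\{a+1,...,b\}$ be a block of $\rho$. The functions
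\[
\sum_{k=0}^n\frac{\sigma_k}{\sigma_a\gamma_{a+1}^{k-a}}\,z^{a-k}
\]
have no zeros outside the sector. The coefficients with $k<a$ or $k>b$ tend to zero, so these functions converge to $z^{a-b}\det(zI-A(\bar\gamma))$. By the Hurwitz theorem, the eigenvalues of $A(\bar\gamma)$ lie in the sector. By (\ref{charp}), they are different from zero. \qed
\\

For $1\leq k\leq r\leq n$, two applications of (\ref{rec}) give
\begin{equation}\label{idem}
\|\Pi_r(\Pi_k-I)\|=\frac{\gamma_{r+1}}{\gamma_k}\,\|\Pi_{k-1}(\Pi_{r+1}-I)\|\leq C\rho_r.
\end{equation}
Therefore, in a limit of shapes for which $\rho_r=0$, the stochastic matrix $\Pi_r$ is idempotent. By (\ref{diag}), its rank is $N-r$. Consequently,
\begin{equation}\label{classes}
\Pi_r=\sum_{\alpha=1}^{N-r}h_\alpha\mu_\alpha,
\end{equation}
where the row vectors $\mu_\alpha$ are the invariant distributions of the ergodic classes of $\Pi_r$, and $h_\alpha(i)$ is the mass that $\Pi_r(i,\cdot)$ gives to the class $\alpha$. The $\mu_\alpha$ have disjoint supports. On the support of $\mu_\alpha$, we have $h_\alpha=1$ and $h_\beta=0$ for $\beta\neq\alpha$.

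\subsection{Time-dependent rates.}

Let the rates be locally integrable functions of time. We assume that the set of pairs with $q_{ij}(t)>0$ does not depend on $t$; if it changes finitely many times, the results apply to each of the resulting intervals. Let $\V(s,t)$ be the sum of the total variations on $[s,t]$ of all the coordinates of the shape, and let
\[
\Gamma_k(s,t)=\int_s^t\gamma_k(\tau)\,d\tau.
\]
Both quantities are invariant under changes of time.

The coordinates of the shape are bounded rational functions of the rates. Hence $\V\leq Cm$ if each of them has at most $m$ intervals of monotonicity. Here are three examples.

(i) If the rates are polynomials of degree at most $m$, then $\V\leq Cm$.

(ii) If $q_{ij}=c_{ij}\exp(-V_{ij}/\eps(t))$ with monotone $\eps(t)$, then $\V\leq C$. Indeed, a non-trivial exponential sum with real exponents has fewer real zeros than terms.

(iii) If the rates belong to a Hardy field, then $\V(s,\infty)<\infty$ for large $s$. This includes all rates built from $t$ by arithmetic operations, $\exp$ and $\ln$.

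\section{Chains whose shape has bounded variation.} \label{bv}

We start by constructing a Lyapunov function that detects all the speeds at once. Weighted sums of Lyapunov functions of separate blocks are a standard tool for singularly perturbed systems (see \cite{KKO}). Lemma~\ref{sector} allows us to make such a construction uniform over all generators.

\begin{lemma}\label{lyap}
Let $\mathcal{K}\subset[0,\infty)^{m-1}$ be a compact set of stable vectors. There are a neighborhood $\mathcal{U}$ of $\mathcal{K}$ and norms $|\cdot|_\rho$ on $\mathbb{R}^m$, $\rho\in\mathcal{U}$, such that
\[
|w|_\rho\asymp|w|,\qquad \big||w|_\rho-|w|_{\rho'}\big|\leq C|\rho-\rho'||w|,
\]
and, for each positive vector $\gamma$ whose vector of ratios $\rho$ lies in $\mathcal{U}$,
\begin{equation}\label{diss}
\frac{d}{dh}\,|w+hA(\gamma)w|_\rho\,\Big|_{h=0+}\leq-c\sum_{k=1}^m\gamma_k|w_k|.
\end{equation}
Here the constants depend on $\mathcal{K}$.
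\end{lemma}
\proof Inequality (\ref{diss}) is preserved under convex combinations of norms. Using a Lipschitz partition of unity, it is therefore sufficient to find one norm that works near a given $\rho^*\in\mathcal{K}$.

Number the blocks of $\rho^*$ from left to right. If the $l$-th block is $\{a+1,...,b\}$, put
\[
g_l=\gamma_{a+1},\qquad y^l=(w_k-w_a)_{a<k\leq b},
\]
where $w_0=0$. This is an invertible change of variables, and each $w_k$ in the $l$-th block is a linear function of $y^1,...,y^l$. If $\dot w=A(\gamma)w$, then
\[
\dot w_k-\dot w_a=\gamma_{k+1}w_{k+1}-\gamma_{a+1}w_{a+1}.
\]
It follows that
\[
\dot y^l=A(\gamma_{a+1},...,\gamma_b)\,y^l+O\Big(g_l\sum_{j<l}|y^j|\Big)+O\Big(g_{l+1}\sum_{j\leq l+1}|y^j|\Big),
\]
where the last term is absent for the last block.

As $\rho\to\rho^*$, we have $g_{l+1}/g_l\to0$, while $A(\gamma_{a+1},...,\gamma_b)/g_l$ tends to the matrix $A(\bar\gamma)$ of the block. Choose a Euclidean norm $|\cdot|_{(l)}$ in which this limit is strictly dissipative, and consider the norm $\sum_lL^l|y^l|_{(l)}$, $L\geq1$. For $\rho$ near $\rho^*$, its right derivative does not exceed
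\[
\sum_j\big(-cL^jg_j+CL^{j-1}g_j+CL^mg_{j+1}\big)|y^j|.
\]
First take $L$ large, and then shrink the neighborhood of $\rho^*$. The last expression is then at most $-c\sum_jg_j|y^j|$. Since $\sum_k\gamma_k|w_k|\leq C\sum_jg_j|y^j|$, we obtain (\ref{diss}). \qed

\begin{theorem}\label{length}
For every chain on $N$ states and all $s<t$,
\[
\int_s^t\|\partial_\tau P(s,\tau)\|\,d\tau+\int_s^t\|\partial_\tau P(\tau,t)\|\,d\tau\leq C(1+\V(s,t)).
\]
Moreover, for $1\leq k\leq n$,
\begin{equation}\label{allk}
\int_s^t\gamma_k(\tau)\,\|P(s,\tau)(\Pi_k(\tau)-I)\|\,d\tau\leq C(1+\V(s,t)).
\end{equation}
\end{theorem}
\proof We may assume that $\V(s,t)<\infty$. Fix $i,j\in S$, and let $w_k(\tau)$ be the $(i,j)$ entry of $P(s,\tau)(\Pi_k(\tau)-I)$. Thus $|w_k|\leq1$. By (\ref{rec}),
\begin{equation}\label{comp}
(\partial_\tau P)(\Pi_k-I)=\gamma_{k+1}P(\Pi_{k+1}-I)-\gamma_1P(\Pi_1-I).
\end{equation}
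In other words, the derivative of $w=(w_1,...,w_n)$, with the shape held fixed, is $A(\gamma)w$.

Apply Lemma~\ref{lyap} to $\mathcal{K}_n$ and put $E(\tau)=|w(\tau)|_{\rho(\tau)}$. This is a bounded Lipschitz function of $P(s,\tau)$ and of the shape. For a suitable $C$, the function $E(\tau)-C\V(s,\tau)$ is therefore the sum of an absolutely continuous function and a non-increasing one. By (\ref{diss}) and (\ref{comp}), its derivative is at most $-c\sum_k\gamma_k|w_k|$ almost everywhere. Thus, in the Stieltjes sense,
\[
dE\leq-c\sum_k\gamma_k|w_k|\,d\tau+C\,d\V.
\]
Integrating, we get (\ref{allk}). The case $k=1$ bounds the first integral in the theorem, since $Q=\gamma_1(\Pi_1-I)$.

For the second integral, apply the same argument, in reversed time, to $(\Pi_k(\tau)-I)P(\tau,t)$. This is possible since $-\partial_\tau P(\tau,t)=Q(\tau)P(\tau,t)$ and $Q$ commutes with $\Pi_k$. \qed
\\

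The linear dependence on $\V$ cannot be improved, as is seen from a fast two-state chain whose invariant distribution oscillates. Next we describe the chain on an interval where the shape changes little. The speeds may still change there by arbitrarily large factors.

\begin{lemma}\label{window}
Let $0\leq r\leq n$ and $G=\Gamma_{r+1}(s,t)$. Then each of the quantities
\[
\|P(s,t)(\Pi_r(t)-I)\|,\qquad \big\|P(s,t)-\Pi_r(s)\,e^{G(\Pi_{r+1}(s)-I)}\big\|
\]
is at most $C(1+G)\big(\Gamma_r(s,t)^{-1}+\V(s,t)\big)$.
\end{lemma}
\proof We omit the arguments $(s,t)$. Let $\bar\rho=\sup_{[s,t]}\rho_r$. For $r\geq1$, the ratio $G/\Gamma_r$ is an average of $\rho_r$, and so
\begin{equation}\label{rbar}
\bar\rho\leq G/\Gamma_r+\V.
\end{equation}

The first quantity vanishes if $r=0$, so let $r\geq1$. Let $\mathcal{K}$ consist of the truncations $(\rho_1,...,\rho_{r-1})$ of those vectors in $\mathcal{K}_n$ that have $\rho_r=0$. It is a compact set of stable vectors. By compactness, there is $c_0=c_0(N)>0$ such that the truncation of each vector in $\mathcal{K}_n$ with $\rho_r\leq c_0$ lies in the neighborhood given by Lemma~\ref{lyap}. If $\bar\rho>c_0$, the lemma follows from (\ref{rbar}).

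Otherwise, repeat the previous proof for $(w_1,...,w_r)$, using the norm associated with $\mathcal{K}$. By (\ref{comp}), the only additional term is $\gamma_{r+1}w_{r+1}$, which does not exceed $\bar\rho\gamma_r$ in absolute value. Since $\gamma_k\geq c\gamma_r$ for $k\leq r$,
\[
dE\leq\gamma_r(-cE+C\bar\rho)\,d\tau+C\,d\V.
\]
Hence $E(t)\leq C(e^{-c\Gamma_r}+\bar\rho+\V)$. Together with (\ref{rbar}), this gives the first estimate.

Now let $v(\tau)=P(s,\tau)\Pi_r(\tau)$ and $B=\Pi_{r+1}(s)-I$. By (\ref{rec}),
\begin{equation}\label{veq}
dv=\gamma_{r+1}P(\Pi_{r+1}-I)\,d\tau+P\,d\Pi_r.
\end{equation}
The right hand side differs from $\gamma_{r+1}vB\,d\tau$ by
\[
\gamma_{r+1}P\big(\Pi_{r+1}-\Pi_{r+1}(s)\big)d\tau-\gamma_{r+1}P(\Pi_r-I)B\,d\tau+P\,d\Pi_r.
\]
By (\ref{allk}), the total mass of this error is at most $G\V+C\bar\rho(1+\V)+\V$. Since $B$ generates a stochastic semigroup, the same bound holds for $\|v(t)-\Pi_r(s)e^{GB}\|$. It remains to use (\ref{rbar}), the bound $\bar\rho\leq C$, and the first estimate. \qed
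\\

We also need to know that small relative errors in the rates are harmless. For invariant distributions of homogeneous chains this is due to O'Cinneide \cite{OC}; see \cite{So} for controlled chains.

\begin{theorem}\label{stab}
Let $Y_\tau$ be a jump process on $S$, adapted to a filtration $\mathcal{F}_\tau$ and not necessarily Markov. Suppose that, when the process is at $i$, the stochastic intensity of a jump to $j$ lies between $(1-\delta)q_{ij}(\tau)$ and $(1+\delta)q_{ij}(\tau)$. Then
\[
\big|\mathrm{P}(Y_t=j\,|\,\mathcal{F}_s)-P_{Y_sj}(s,t)\big|\leq C\delta\,(1+\V(s,t)).
\]
\end{theorem}
\proof We may assume that $\delta\leq1/(2N)$. Put
\[
u_i(\tau)=P_{ij}(\tau,t),\qquad D_i=\sum_{l\neq i}q_{il}|u_l-u_i|,\qquad \phi_i=\sum_k|u_i-u_k|.
\]
Since $\dot u+Qu=0$, the drift of $u_{Y_\tau}(\tau)$ is at most $\delta D_{Y_\tau}$ in absolute value. So it is sufficient to show that $\mathrm{E}(\int_s^tD_{Y_\tau}d\tau\,|\,\mathcal{F}_s)\leq C(1+\V(s,t))$.

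Separating the term $k=i$ and using convexity for the other terms, we get
\[
\phi_l-\phi_i\geq|u_l-u_i|+(u_l-u_i)\sum_{k\neq i}{\rm sgn}(u_i-u_k).
\]
Hence $(Q\phi)_i\geq D_i-N\|\dot u\|$. Also, $|\phi_l-\phi_i|\leq N|u_l-u_i|$ and $|\dot\phi_i|\leq2N\|\dot u\|$. Therefore the drift of $\phi_{Y_\tau}(\tau)$ is at least
\[
(1-N\delta)D_{Y_\tau}-3N\|\dot u\|.
\]
Since $0\leq\phi_i\leq N$, the required bound follows from Theorem~\ref{length}. \qed

\section{Metastable distributions.} \label{meta}

\subsection{Formulation of the results.}

We first treat a single chain on an infinite time interval. The families depending on $\eps$ will be considered afterwards.

\begin{theorem}\label{ergodic}
Suppose that $\V(0,\infty)<\infty$. Let $r$ be the number of indices $1\leq k\leq n$ for which $\int_0^\infty|\lambda_k(t)|\,dt=\infty$. Then $\Pi=\lim_{t\to\infty}\Pi_r(t)$ is an idempotent stochastic matrix, the limits $P(s,\infty)=\lim_{t\to\infty}P(s,t)$ exist, and
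\[
P(s,\infty)=P(s,\infty)\Pi,\qquad \lim_{s\to\infty}P(s,\infty)=\Pi,\qquad {\rm rank}\,P(s,\infty)=N-r.
\]
The same holds, with the same $r$ and $\Pi$, for every chain with measurable, locally integrable rates of the form $q_{ij}(t)(1+o(1))$, $t\to\infty$.
\end{theorem}

Thus the limiting distribution is a mixture of the measures $\mu_\alpha$ in (\ref{classes}). It is independent of the initial state if and only if $r=N-1$, that is, if and only if the integral of the spectral gap of $Q(t)$ diverges.

\proof By Lemma~\ref{sector}, $\Gamma_r(0,\infty)=\infty$ and $\Gamma_{r+1}(0,\infty)<\infty$. The shape converges, and so $\rho_r(t)\to0$. Thus $\Pi$ is idempotent of rank $N-r$. By Lemma~\ref{window},
\[
\lim_{s\to\infty}\limsup_{t\to\infty}\|P(s,t)-\Pi\|=0.
\]
By Theorem~\ref{stab}, this also holds for the perturbed chain, and it is all that we will use.

Since $P(s,t)=P(s,s')P(s',t)$ with $s'$ arbitrarily large, the matrices $P(s,t)$ satisfy the Cauchy criterion as $t\to\infty$, and $P(s,\infty)\to\Pi$. Letting $s'\to\infty$ in the identity $P(s,\infty)=P(s,s')P(s',\infty)$, we get $P(s,\infty)=P(s,\infty)\Pi$. The same identity shows that the rank of $P(s,\infty)$ does not depend on $s$, since $P(s,s')$ is invertible. This rank is at most that of $\Pi$, and it is at least that of $\Pi$ for large $s$. \qed
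\\

Now consider a family $Q^\eps(t)$ with integrable rates, the same value of $n$ for all $\eps$, and time changed so that it ranges over $[0,1]$. We say that the family is {\it asymptotically regular} if the following conditions hold.

(a) The shapes are Lipschitz in $t\in(0,1)$, uniformly in $\eps$, and converge as $\eps\downarrow0$. They are extended to $[0,1]$ by continuity.

(b) There are points $0=t_0<...<t_m=1$ such that, on each interval $(t_{l-1},t_l)$, each speed $\gamma^\eps_k$ converges locally uniformly either to infinity or to a continuous function.

(c) For all $k$ and $s<t$, the integral $\Gamma^\eps_k(s,t)$ has a limit in $[0,\infty]$.

In the rest of this section, the limits are denoted by $\Pi_k(t)$, $\gamma_k(t)$ and $\Gamma_k(s,t)$. We associate a stochastic matrix with each interval and with each point $t_l$.

On $(t_{l-1},t_l)$, let $r$ be the largest index with $\gamma_r=\infty$. Then $\Pi_r(t)$ has the form (\ref{classes}). We will see that the classes can be labelled so that $\mu_\alpha(t)$ and $h_\alpha(t)$ are Lipschitz. The {\it reduced chain} is the Markov chain on the set of labels with the rates
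\begin{equation}\label{redrates}
\bar q_{\alpha\beta}(t)=\gamma_{r+1}(t)\,\mu_\alpha(t)\Pi_{r+1}(t)h_\beta(t),\qquad\alpha\neq\beta.
\end{equation}
Denoting its transition probabilities by $\bar P_{\alpha\beta}$, we put
\[
U(s,t)=\sum_{\alpha,\beta}h_\alpha(s)\bar P_{\alpha\beta}(s,t)\mu_\beta(t),\qquad
U_l=\lim_{s\downarrow t_{l-1},\ t\uparrow t_l}U(s,t).
\]
If $\gamma_{r+1}=0$, each class keeps its mass, although the states that form it may change.

At the point $t_l$, let $G_k=\lim_{\delta\downarrow0}\Gamma_k(t_l-\delta,t_l+\delta)$, where the interval is intersected with $[0,1]$. With $r$ now being the largest index for which $G_r=\infty$, we put
\[
J_l=\Pi_r(t_l)\exp\big(G_{r+1}(\Pi_{r+1}(t_l)-I)\big).
\]

\begin{theorem}\label{mainthe}
For an asymptotically regular family, the limits $U_l$ exist and
\[
\lim_{\eps\downarrow0}P^\eps(0,1)=J_0U_1J_1\cdots U_mJ_m.
\]
\end{theorem}

It may be hard to guess a change of time that makes a given family regular. It turns out that one always exists in the absence of oscillations. Call a function {\it tame} if it is definable in the structure $\mathbb{R}_{\rm an,exp}$ (see \cite{DM}). This class contains all the functions obtained from constants and variables by arithmetic operations, $\max$, $\min$, $\exp$, $\ln$, and analytic functions restricted to compact boxes. Our main result is the following.

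\begin{theorem}\label{tame}
Let $q_{ij}(\eps,t)\geq0$ and $s(\eps)<t(\eps)$ be tame, with the rates integrable over $[s(\eps),t(\eps)]$ for each $\eps$. For small $\eps$, this interval can be cut into a fixed finite number of intervals, on each of which the generator either vanishes or becomes asymptotically regular after a change of time. Consequently,
\[
\lim_{\eps\downarrow0}P^\eps(s(\eps),t(\eps))
\]
exists and is the product of the matrices given by Theorem~\ref{mainthe}. The limiting distributions are the same for every process whose jump intensities are $q_{ij}(\eps,t)(1+o(1))$, uniformly as $\eps\downarrow0$.
\end{theorem}

Theorem~\ref{tame} will be deduced from Theorem~\ref{mainthe} in Section~\ref{reg}.

\subsection{Proof of Theorem~\ref{mainthe}.}

We first justify the labelling of the classes. Let $\Pi$ and $\Pi'$ be idempotent stochastic matrices of the same rank with $\|\Pi-\Pi'\|=\eta<1/N$. Write $\mu_\alpha\Pi'=\sum_\beta c_{\alpha\beta}\mu'_\beta$. The left hand side is within $\eta$ of $\mu_\alpha$. Since the supports are disjoint,
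\[
\sum_\beta\min(c_{\alpha\beta},c_{\alpha'\beta})\leq\eta,\qquad\alpha\neq\alpha'.
\]
Each row of the square stochastic matrix $(c_{\alpha\beta})$ has an entry that is at least $1/N$. These entries must lie in different columns, and all the other entries are at most $\eta$. After relabelling, $\|\mu_\alpha-\mu'_\alpha\|\leq C\eta$, and then $\|h_\alpha-h'_\alpha\|\leq C\eta$ by (\ref{classes}). This gives a Lipschitz labelling along each interval $(t_{l-1},t_l)$.

Next, let $[s,t]\subset(t_{l-1},t_l)$. We claim that $P^\eps(s,t)\to U(s,t)$. For $\tau\in(s,t]$, apply the first estimate of Lemma~\ref{window} on $[\tau-\delta,\tau]$. Letting $\eps\downarrow0$ and then $\delta\downarrow0$, we get
\begin{equation}\label{slave}
P^\eps(s,\tau)(\Pi^\eps_r(\tau)-I)\to0.
\end{equation}
By (\ref{veq}), the functions $v^\eps(\tau)=P^\eps(s,\tau)\Pi^\eps_r(\tau)$ are uniformly Lipschitz on $[s,t]$. Let $v$ be their limit along a subsequence. By (\ref{slave}), $P^\eps(s,\tau)\to v(\tau)$ for $\tau>s$ along this subsequence, and $v=v\Pi_r$. The derivatives $\dot\Pi^\eps_r$ are bounded and converge weakly. So we can pass to the limit in (\ref{veq}) and obtain
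\[
\dot v=v\dot\Pi_r+\gamma_{r+1}v(\Pi_{r+1}-I),\qquad v(s)=\Pi_r(s).
\]

Write $v=\sum_\beta m_\beta\mu_\beta$, where $m_\beta=vh_\beta$. Differentiating the identity $\Pi_rh_\beta=h_\beta$, we see that
\[
v\dot\Pi_rh_\beta=v(I-\Pi_r)\dot h_\beta=0.
\]
Moreover, $\mu_\alpha\dot h_\beta=0$ almost everywhere. Indeed, $0\leq h_\beta\leq1$, and $h_\beta$ takes one of the two extreme values on the support of $\mu_\alpha$. (For the rigidity of adiabatic transport behind this cancellation, see \cite{AFGG}.) Thus
\[
\dot m_\beta=\gamma_{r+1}\sum_\alpha m_\alpha\,\mu_\alpha(\Pi_{r+1}-I)h_\beta,\qquad m_\beta(s)=h_\beta(s).
\]
This is the forward equation for the rates (\ref{redrates}). Hence $v(t)=U(s,t)$ for every subsequence, which proves the claim.

By Theorem~\ref{length} and condition (a), the limit $U(s,t)$ has bounded variation in each variable on the entire open interval. Since $U(s,t)=U(s,\tau)U(\tau,t)$ for a fixed intermediate $\tau$, the limit $U_l$ exists.

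Finally, consider a point $t_l$ and the corresponding index $r$. For small $\delta$, the integral of $\gamma^\eps_r$ over $[t_l-\delta,t_l+\delta]$ tends to infinity, while that of $\gamma^\eps_{r+1}$ has a finite limit. The variation of the shape on this interval is $O(\delta)$. By Lemma~\ref{window},
\[
\lim_{\delta\downarrow0}\limsup_{\eps\downarrow0}\|P^\eps(t_l-\delta,t_l+\delta)-J_l\|=0,
\]
with one-sided intervals for $l=0$ and $l=m$. Write $P^\eps(0,1)$ as the product over these $m+1$ intervals and the $m$ intervals between them. Letting $\eps\downarrow0$ and then $\delta\downarrow0$ completes the proof. \qed

\section{Asymptotic regularity of tame families.} \label{reg}

By a {\it strip} we mean a set $\{a(\eps)<t<b(\eps)\}$ with tame $a$ and $b$, considered for small $\eps$. We use the following known facts.

(T1) Tame functions are closed under composition, inversion, differentiation and pointwise limits as $\eps\downarrow0$. Such limits always exist in $[-\infty,\infty]$. A tame function of one variable is piecewise continuous and monotone. Given finitely many tame functions on a strip, it can be cut along finitely many tame graphs into strips on which each function is $C^1$, monotone in $t$, and of constant sign. See \cite{DM}.

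(T2) Each tame function is given, piecewise, by finite compositions of $\exp$, $\ln$ and globally subanalytic functions (\cite{DMM}, Section 4).

(T3) Let $R_1,...,R_{m+1}$ be positive globally subanalytic functions on a subset of $\mathbb{R}^m$. There are a constant $M$ and finitely many non-zero integer vectors such that, at each point, $|\sum_ka_k\ln R_k|\leq M$ for one of these vectors $a$.

The last fact is a form of the valuation inequality (\cite{DMM}, Section 3): a model of the theory of $\mathbb{R}_{\rm an}$ generated over $\mathbb{R}$ by $m$ elements has a value group of dimension at most $m$ over $\mathbb{Q}$. Indeed, if (T3) failed, the compactness theorem would give a point $y$ in an elementary extension for which the valuations of $R_1(y),...,R_{m+1}(y)$ are linearly independent.

Integration is not among the operations in (T1), and so condition (c) requires an argument.

\begin{lemma}\label{integral}
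If $f\geq0$ is tame on a strip, then $\int_{a(\eps)}^{b(\eps)}f(\eps,t)\,dt$ has a limit in $[0,\infty]$ as $\eps\downarrow0$.
\end{lemma}
\proof We will discard finitely many graphs whenever it is convenient. By (T1) and (T2), we may assume that $f$ is positive and is given by one formula. For fixed $\eps$, let $F$ be the measure $f\,dt$. Define
\[
\varphi_0=t,\qquad g_k=|\partial_t\varphi_k|/f,\qquad \varphi_{k+1}=\ln g_k,
\]
where the last definition applies on the set $\{g_k>0\}$.

Let $y=(y_1,...,y_m)$ list $\eps$, $t$, and all the intermediate expressions in the formula for $f$. By the chain rule, $\partial_ty$ is piecewise a globally subanalytic function of $y$. So is $\partial_t(R(y))$ for each globally subanalytic $R$; here $R$ is differentiated along the strata of a stratification on which it is smooth. Since $g_0=1/f$ and $g_{k+1}=|\partial_tg_k|/(fg_k)$, each $g_k$ is piecewise a globally subanalytic function of the same $m$ quantities. Thus (T3) applies to $g_1,...,g_{m+1}$.

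Let $A_L$ be the set on which $g_1,...,g_{m+1}$ are all defined and exceed $L$. Suppose that $g_{k+1}\leq(\ln g_k)^2$ for all $1\leq k\leq m$ at some point of $A_L$. If $L$ is large, then the first non-zero term dominates each of the finitely many sums $\sum_ka_k\ln g_k$. These sums exceed $(\ln L)/2$ in absolute value, contrary to (T3).

Hence, at each point of $A_L$, there is $k$ for which $g_{k+1}>\varphi_{k+1}^2$, that is,
\[
f\leq|\partial_t\varphi_{k+1}|/\varphi_{k+1}^2,\qquad\varphi_{k+1}>\ln L.
\]
The number of intervals of monotonicity of the functions $\varphi_{k+1}$ is bounded. Therefore
\begin{equation}\label{tail}
F(A_L)\leq M'/\ln L,
\end{equation}
where $M'$ does not depend on $\eps$ or $L$.

The complement of $A_L$ consists of finitely many strips on each of which, for some $k\geq1$, we have $g_{k-1}>0$ and $g_k\leq L$, with $\varphi_{k-1}$ and $\varphi_k$ of class $C^1$. On such a strip,
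\[
dF=e^{-\varphi_k}|d\varphi_{k-1}|,\qquad |d\varphi_k|\leq L\,dF.
\]
If the oscillation of $\varphi_k$ in $t$ tends to infinity as $\eps\downarrow0$, then so does the $F$-measure of the strip. Otherwise the oscillation is bounded, by (T1). In this case, the measure is infinite if the range of $\varphi_{k-1}$ is infinite.

If the range is finite, we use $\varphi_{k-1}$, rescaled to $[0,1]$, as the variable of integration. The measure takes the form $\ell(\eps)\int_0^1H(\eps,x)\,dx$, where $\ell$ and $H$ are tame and $H$ lies between two positive constants. It converges in $[0,\infty]$ by (T1) and the dominated convergence theorem.

Thus the integral over the complement of $A_L$ has a limit for each large $L$. The lemma now follows from (\ref{tail}). \qed
\\
\\
{\it Proof of Theorem~\ref{tame}.} Cut the strip $\{s(\eps)<t<t(\eps)\}$ into strips on which each rate is either positive or zero, and each coordinate of the shape is $C^1$ and monotone in $t$. Consider one of them, $\{a<t<b\}$, on which the generator does not vanish. Here $\V^\eps(a+,t)$ is tame and bounded by $C$. Introduce the new time
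\[
\theta=\kappa(\eps)\Big(\frac{t-a}{b-a}+\V^\eps(a+,t)\Big),
\]
where $\kappa(\eps)\geq c$ is chosen so that $\theta$ ranges over $(0,1)$. The rates in the new time are tame, and the shape is uniformly Lipschitz in $\theta$. By (T1), it converges. This gives condition (a).

The new speeds converge pointwise to tame functions with values in $[0,\infty]$. Off a finite set, each limit is locally either continuous and finite or identically infinite. Add to this set the limits of the graphs that separate the strips of monotonicity of the speeds. On a compact interval avoiding the resulting points, the speeds are monotone for small $\eps$, and so their convergence is uniform. This gives (b). Condition (c) is Lemma~\ref{integral}.

Theorem~\ref{mainthe} now applies on each strip. The last statement follows by applying Theorem~\ref{stab} on each strip. \qed

\section{Rates known up to bounded factors.} \label{rou}

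If the rates are known only in order of magnitude, the distribution need not converge. However, the qualitative part of Theorem~\ref{ergodic} survives. Recall that a chain is {\it weakly ergodic} if, for each $s$, the differences between the rows of its transition matrix from $s$ to $t$ tend to zero as $t\to\infty$.

\begin{theorem}\label{rough}
Let $Q(t)$ be irreducible, with $\V(0,\infty)<\infty$, and let $r$ and $\Pi$ be as in Theorem~\ref{ergodic}. Let $Y_t$ be a Markov chain with measurable rates such that $q_{ij}/K\leq\tilde q_{ij}\leq Kq_{ij}$. Then $\mathrm{P}(Y_t=j)\to0$ if $\Pi(j,j)=0$, and $\liminf_{t\to\infty}\mathrm{P}(Y_t=j)>0$ otherwise. The chain $Y_t$ is weakly ergodic if and only if $r=N-1$.
\end{theorem}
\proof In this proof, the constants may depend on $K$. We begin with two tools. For a vector $u\geq0$, put
\[
\phi^\pm_i(u)=\int_0^{u_i}K^{\pm2\#\{k:\,u_k<x\}}\,dx.
\]
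These are Lipschitz functions of $u$, and $\phi^\pm\asymp u$. Considering separately the jumps that increase $u$ and those that decrease it, we get
\begin{equation}\label{convex}
(\tilde Q\phi^+)_i\geq K^{2m_i+1}(Qu)_i,\qquad(\tilde Q\phi^-)_i\leq K^{-2m_i-1}(Qu)_i,
\end{equation}
where $m_i=\#\{k:u_k<u_i\}$. Below, $u$ will always be a Lipschitz function of the shape. Its dependence on time therefore contributes only $O(d\V)$ to the drift of $\phi^\pm_{Y_t}$.

The second tool is the stochastic matrix
\[
R_z=z(zI-Q)^{-1}=\sum_k\sigma_kz^{-k}\Pi_k\Big/\sum_k\sigma_kz^{-k},\qquad z>0.
\]
It satisfies $QR_z=z(R_z-I)$, and $R_z\asymp R_{z'}$ when $z\asymp z'$. If $z=L\gamma_k$ with $L\geq1$, the weights divided by the $k$-th one are monomials in $\rho$ multiplied by powers of $L$. So $R_{L\gamma_k}$ is a Lipschitz function of the shape, and
\[
R_{L\gamma_k}\geq cL^{-N}\Pi_k,\qquad R_{\gamma_k}\geq c\Pi_{k-1}.
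\]
Also,
\begin{equation}\label{square}
(R_z(i,j))^2\leq R^2_z(i,j)\leq NR_z(i,j).
\end{equation}
The first inequality follows from (\ref{diag}). For the second, differentiate $(zI-Q)^{-1}$ in $z$: by (\ref{mft}), its entries are ratios of polynomials with non-negative coefficients, and the denominator has degree $N$.

{\it States with $\Pi(j,j)=0$.} Let $B$ be the set of these states. It is empty if $r=0$. For $1\leq k\leq r$, put $f_k=R_{\gamma_k}1_B$. We show by downward induction that $\mathrm{E}f_k(t,Y_t)\to0$. This is sufficient, since $1_B\leq Cf_1$.

If $\rho_k$ has a positive limit, then $k<r$ and $f_k$ is comparable to $f_{k+1}$ for large $t$. So suppose that $\rho_k\to0$. By (\ref{rec}),
\[
\Pi_k(R_{\gamma_k}-I)=\rho_k(\Pi_{k+1}-I)R_{\gamma_k},
\]
and thus $\Pi_kf_k=\Pi_k1_B+o(1)$. The vector $\Pi_k1_B$ tends to zero if $k=r$, and it is at most $Cf_{k+1}$ if $k<r$. In both cases, $\mathrm{E}(\Pi_kf_k)(t,Y_t)\to0$.

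Let $u=\Pi_{k-1}f_k+(2N)^{-1}R_{\gamma_k}f_k$. By (\ref{rec}) and (\ref{square}),
\[
cf_k^2\leq u\leq Cf_k,\qquad Qu\leq\gamma_k(\Pi_kf_k-f_k/2).
\]
By (\ref{convex}), the function $e(t)=\mathrm{E}\phi^-_{Y_t}(u(t))$ satisfies
\[
de\leq\gamma_k(o(1)-ce)\,dt+C\,d\V.
\]
Since $\Gamma_k(0,\infty)=\infty$, we get $e(t)\to0$, which completes the inductive step.

{\it States with $\Pi(j,j)>0$.} By (\ref{diag}) and (\ref{idem}), the limit of $\Pi_k(j,j)$ is at least $\Pi(j,j)$ for each $k\leq r$. We prove by induction on $0\leq k\leq r$ that there are $\delta_k,c_k>0$ such that, for large $s$,
\begin{equation}\label{return}
\tilde P_{jj}(s,t)\geq c_k\quad{\rm whenever}\quad\Gamma_{k+1}(s,t)\leq\delta_k.
\end{equation}
For $k=0$, it is enough to consider the event that there are no jumps.

Assume (\ref{return}) for $k-1$. We need only consider the case when there is $t'>s$ with $\Gamma_k(t',t)=\delta_{k-1}$. The vector $u=\Pi_k(\cdot,j)$ satisfies $Qu\geq-\gamma_{k+1}$. By (\ref{convex}), for the chain started from $i$ at time $s$,
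\begin{equation}\label{stay}
\mathrm{E}\,u_{Y_{t'}}(t')\geq cu_i(s)-C\big(\Gamma_{k+1}(s,t)+\V(s,\infty)\big).
\end{equation}
Take $i=j$, $\delta_k$ small and $s$ large. Then there is a fixed $\eta>0$ such that $u_{Y_{t'}}(t')\geq\eta$ with probability at least $\eta$.

On $[t',t]$ we use instead $u=R_{L\gamma_k}(\cdot,j)$, for which $Qu=L\gamma_ku$ away from $j$. By (\ref{convex}),
\[
e^{-cL\Gamma_k(t',\tau)}\phi^+_{Y_\tau}(u(\tau))+C_L\V(t',\tau)
\]
is a submartingale until the chain hits $j$, where only $C_L$ depends on $L$. On the above event, the conditional probability of hitting $j$ during $[t',t]$ is therefore at least
\[
c\eta L^{-N}-Ce^{-cL\delta_{k-1}}-C_L\V(s,\infty).
\]
This is bounded away from zero if we take first $L$ and then $s$ large. The strong Markov property and the inductive hypothesis give (\ref{return}).

Since $\Gamma_{r+1}(s,\infty)\to0$, we have $\tilde P_{jj}(s,t)\geq c_r$ for large $s$ and all $t\geq s$. By irreducibility, $\liminf\mathrm{P}(Y_t=j)>0$.

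{\it Weak ergodicity.} If $r=N-1$, all the rows of $\Pi$ coincide, and (\ref{stay}) with $k=r$ can be used for every $i$. We get $\min_i\tilde P_{ij}(s,t)\geq c'>0$ whenever $s$ is large and $\Gamma_r(s,t)>\delta_{r-1}$. There are infinitely many disjoint intervals of this kind, so the chain is weakly ergodic.

If $r<N-1$, let $B_1$ and $B_2$ be two ergodic classes of $\Pi$, and let $u=\Pi_r(t)1_{B_1}$. Then $|Qu|\leq\gamma_{r+1}$. Apply the second inequality in (\ref{convex}) to $1-u$ and to $u$. For large $s$ and all $t\geq s$, the expectation of $u_{Y_t}(t)$ is close to one if $Y_s\in B_1$ and close to zero if $Y_s\in B_2$. Thus the chain is not weakly ergodic. \qed

\section{Remarks and generalizations.} \label{gene}

{\bf (A)} Suppose that the rates do not depend on time and are completely asymptotically regular in the sense of \cite{FK}. The shape converges by Lemma 5.1 of that paper, since its coordinates are ratios of sums of monomials of equal degree. If the numbers $t(\eps)\gamma_k(\eps)$ have limits in $[0,\infty]$, then Theorem~\ref{mainthe} applies to $t(\eps)Q(\eps)$. It recovers the metastable distributions of \cite{FK}, and the reduced chains at the critical time scales.

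Convergence of the shape cannot replace bounded variation in Theorem~\ref{ergodic}. Take three states and
\[
q_{12}=q_{23}=\eps^2,\quad q_{21}=1,\quad q_{31}=\eps^5,\quad q_{13}=q_{32}=\eps^{10}.
\]
For small constant $\eps$, the invariant distribution concentrates on the state $3$. Now let $\eps$ alternate rapidly between $\eta$ and $\eta^2$, taking the first value for a fraction $\eta^2$ of the time. The averaged rates satisfy $q_{12}=q_{23}\sim2\eta^4$ and $q_{31}\sim\eta^7$, and their invariant distribution concentrates on the state $1$. Using the two regimes in turn, for long times and with decreasing parameters, we obtain a schedule $\eps(t)\to0$ for which the distribution has no limit.
\\
\\
{\bf (B)} Let $q_{ij}=c_{ij}\exp(-V_{ij}/\eps(t))$, where $\eps(t)\downarrow0$ is an arbitrary monotone schedule and the chain is irreducible. Let $W_k$ be the minimal sum of the $V_{ij}$ over the arrows of a forest of positive weight with $k$ arrows. Then $r$ is the number of indices for which
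\[
\int_0^\infty\exp\big(-(W_k-W_{k-1})/\eps(t)\big)\,dt=\infty.
\]
The states that retain positive probability are the roots of the minimizing forests with $r$ arrows. This is the continuous-time form of the criteria of \cite{H} and \cite{T}. Theorems~\ref{ergodic} and \ref{rough} apply in the same way to any tame dependence of the rates on $\eps$.
\\
\\
{\bf (C)} The rates that arise in stochastic resonance have the form
\[
q_{ij}(\eps,t)\sim a_{ij}(t/T)\,\eps^{\beta_{ij}}\exp\big(-V_{ij}(t/T)/\eps\big),\qquad0\leq t\leq T=T(\eps).
\]
Theorem~\ref{tame} applies if the equivalence is uniform, $a_{ij}>0$ and $V_{ij}$ are analytic on $[0,1]$, and $T$ is tame. The exponents may coincide on whole intervals or have tangencies of any order.

The change of time in Section~\ref{reg} stretches the short intervals on which the hierarchy is rearranged, and these can determine the answer. For instance, let $N=2$, $q_{12}=\eps^{-1}e^{-t/\eps}$ and $q_{21}=\eps^{-1}e^{-2t/\eps}$ on $[-1,1]$. For each fixed $t\neq0$, the invariant distribution tends to a point mass. Nevertheless, for both initial states,
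\[
\lim_{\eps\downarrow0}P^\eps_{i2}(-1,1)=\int_0^\infty e^{-x-x^2/2}\,dx\approx0.656.
\]
\\
{\bf (D)} The constants $C(N)$ come from a compactness argument, and we have not estimated their growth with $N$. Periodic forcing is covered over a bounded number of periods only, since $\V$ grows with that number. To apply the results to a diffusion in a changing landscape, one must still derive the transition rates between its wells; that step is not carried out here.

\end{document}
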